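\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
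\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}

\title{Generation of Hecke Fields by\\ Single Central Values of\\ Quadratic Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textbf{Abstract:}
Luo and Ramakrishnan showed that the central $L$-values of all quadratic twists of a newform, taken together, determine the form and its Hecke field. We prove that one typical twist suffices if the form has a non-solvable Galois representation modulo~$2$. Among the twists of root number $+1$ that ramify only at primes with odd Hecke eigenvalue, almost all distinguish the form from any given other one of the same weight, and almost all have a normalized central value that generates the Hecke field. The proof combines multiplication by a theta series with the Chebotarev Density Theorem to rule out congruences modulo high powers of~$2$.
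\\[.35em]
\textsf{\textbf{quadratic twists}} $\cdot$
\textsf{\textbf{Hecke fields}} $\cdot$
\textsf{\textbf{half-integral weight}} $\cdot$
\textsf{\textbf{modular forms modulo 2}}
\\[.15em]
\textsf{\textbf{MSC Primary: 11F67}} $\cdot$
\textsf{\textbf{MSC Secondary: 11F33, 11F37, 11F80}}

\bigskip

\noindent
Central values of quadratic twists of modular $L$-functions have been studied intensively since Waldspurger~\cite{W81} expressed them as squares of Fourier coefficients of half-integral weight. By work of Shimura~\cite{Sh77}, their normalized ratios lie in the Hecke field of the underlying newform. Luo and Ramakrishnan~\cite{LR} proved that two newforms coincide if these values are proportional along the whole family of twists, and that the ratios jointly generate the Hecke field. Many determination results have followed; see~\cite{AP} for pairs of forms and general Dirichlet twists. In level~$1$, Jin~\cite{Jin} recently showed that three fixed quadratic twists determine an eigenform.

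Much less is known about individual values. One expects a single typical value to generate the Hecke field. Sun~\cite{Sun} obtained results of this kind for twists of prime power conductor, where one can average over the Galois conjugates of the character. A quadratic character has no other conjugates, and already the non-vanishing of a typical value with root number $+1$ is a case of Goldfeld's conjecture. For elliptic curves, a proof of that conjecture based on the work of Smith~\cite{Sm17,Sm25} was announced in~\cite{OAI}; see also~\cite{BT}. For general newforms, lower bounds for the number of non-vanishing twists are due to Ono and Skinner~\cite{OS} and to Kriz and Nordentoft~\cite{KN}. None of these results compares the values attached to two different forms at a typical twist.

To state our theorem, let $f=\sum a_n(f)q^n$ be a newform of weight $2\kappa$, level $N$, and trivial character, with Hecke field $K_f$. Let $\fl\mid 2$ be a prime of $K_f$. We assume throughout that
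\begin{equation}\tag{H}\label{H}
\text{the Galois representation $\ov\rho$ attached to $f$ modulo $\fl$ has non-solvable image.}
\end{equation}
By Dickson's classification, the image is conjugate to $\SL_2(\FF_{2^r})$ with $r\ge2$. Let $\cP$ be the set of primes $p\nmid 2N$ with $a_p(f)\notin\fl$, and let $\cN$ be the set of square-free products of such primes. Its counting function satisfies
\[
\cN(X)\asymp\frac{X}{(\log X)^{\beta}},\qquad \beta=\frac{2^r}{4^r-1}\le\frac4{15}.
\]
Write $\chi_n=\bigl(\frac{\cdot}{n}\bigr)$, and let $\cN^+$ consist of those $n\in\cN$ for which $f\otimes\chi_n$ has root number~$+1$. This is half of $\cN$. We say that a statement holds for \emph{almost all} $n$ if it has $o(\cN(X))$ exceptions $n\le X$.

\begin{maintheorem}\label{thm:A}
Assume~\eqref{H}. Let $f'\ne f$ be a newform of weight $2\kappa$ and trivial character, and let $C\in\CC$. Then
\[
L(f\otimes\chi_n,\kappa)\ne C\,L(f'\otimes\chi_n,\kappa)
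\]
for almost all $n\in\cN^+$ that are co-prime to the level of $f'$.
\end{maintheorem}

\begin{maincorollary}\label{cor:B}
Assume~\eqref{H}. Fix a square-free $n_0\ge1$, co-prime to $2N$, with $L(f\otimes\chi_{n_0},\kappa)\ne0$. Then for almost all $n\in\cN^+$ with $n\equiv n_0\pmod 4$, we have
\[
K_f=\QQ\Bigl(\sqrt{\frac n{n_0}}\;\frac{L(f\otimes\chi_n,\kappa)}{L(f\otimes\chi_{n_0},\kappa)}\Bigr).
\]
\end{maincorollary}

\begin{mainremark}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Hypothesis~\eqref{H} concerns only one prime above $2$, and nothing is assumed about $f'$ modulo $2$. In particular, $f'$ may be a twist of $f$ or be congruent to it modulo a high power of~$2$, and $2$ may ramify in $K_f$. The hypothesis is easy to test. For example, it holds if $\fl$ has residue field $\FF_4$ and the $a_p(f)$, $p\nmid 2N$, take both the value $1$ and a value outside $\FF_2$ modulo~$\fl$.
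\item We do not settle the problem in full. The set $\cN$ has density zero among all square-free integers, although $\beta$ is small. Moreover, \eqref{H} excludes forms of level $1$, forms with rational coefficients, and forms with complex multiplication.
\item The case $C=0$ is a non-vanishing statement. For families like $\cN$, a positive proportion of non-vanishing twists was obtained in~\cite{KN}.
\end{enumerate}
\end{mainremark}

By Waldspurger's theorem, we have to show that a linear combination of two eigenforms of half-integral weight rarely has a vanishing coefficient. Multiplication by the theta series turns it into a form of integral weight modulo $2$, to which the Chebotarev Density Theorem applies in the manner of Serre~\cite{Ser}. This device is due to Ono and Skinner~\cite{OS}, and by itself it only detects the leading $2$-adic digit of a coefficient. We apply it to the saturated lattice spanned by many translates of the form. The diamond operators then act on the reduction through a large group algebra, and commutators of inertia elements produce enough scalars in the Galois image to rule out congruences of arbitrary depth. The strategy of gaining a fixed proportion at each of infinitely many $2$-adic depths, on boxes of twists, is modeled on Smith's work on Selmer groups~\cite{Sm17}. Large Galois images were applied to coefficients of modular forms modulo primes by Bella\"iche~\cite{Bel}.

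\section{Preliminaries}

We fix an embedding $\ov\QQ\to\ov\QQ_2$ that induces $\fl$. Let $K/\QQ_2$ be a sufficiently large finite extension, with integers $\cO$, maximal ideal $\fm$, residue field $\FF\supseteq\FF_{4^r}$, and valuation $v$ normalized by $v(2)=1$. Let $N'$ be the level of $f'$, and let $\ov\rho{}'$ be its semi-simple representation modulo $\fm$. We remove the divisors of $N'$ from $\cP$ and adjust $\cN$ accordingly. The letter $M$ denotes a sufficiently divisible multiple of $8NN'$ with no other prime factors.

Let $F$ be the fixed field of $\ker\ov\rho$. The group $\Gal(F/\QQ)\cong\SL_2(\FF_{2^r})$ is simple and non-abelian. Its elements of trace zero are the $4^r$ elements of order at most~$2$.

\subsection{Modular forms of half-integral weight}

We refer to~\cite{Sh73} for the basic theory. Modular forms over $K$ are $K$-linear combinations of $q$-expansions with algebraic coefficients. They have bounded denominators~\cite{SS}. We write $c(\Phi;m)$ for the coefficients of $\Phi$. For a cusp form $\Phi$ of weight $\kappa+\frac12$ on $\Gamma_1(M')$, $4\mid M'$, and a prime $\ell\nmid M'$, we have
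\begin{equation}\label{eq:hecke}
\begin{aligned}
c(T(\ell^2)\Phi;m)={}&c(\Phi;\ell^2m)+\Bigl(\frac{(-1)^\kappa m}{\ell}\Bigr)\ell^{\kappa-1}c(\langle\ell\rangle\Phi;m)\\
&+\ell^{2\kappa-1}c(\langle\ell\rangle^2\Phi;m/\ell^2),
\end{aligned}
\end{equation}
where $\langle\ell\rangle$ multiplies forms of character $\chi$ by $\chi(\ell)$. We denote the Hecke operators of integral weight by $T_m$.

\begin{lemma}\label{la:theta}
Suppose that $\Phi$ has coefficients in $\cO$. Then so do $\langle\ell\rangle\Phi$ and $T(\ell^2)\Phi$. The reduction of $\Phi$ modulo $\fm$ is the reduction of a cusp form of weight $\kappa+1$ on $\Gamma_1(M')$. On this reduction the two actions of $\langle\ell\rangle$ agree, and $T(\ell^2)$ acts as $T_\ell^2$.
\end{lemma}

\begin{proof}
The series $\theta=\sum_{n\in\ZZ}q^{n^2}$ is a unit in $\ZZ[[q]]$ and is congruent to $1$ modulo~$2$. The product $\Phi\theta$ has weight $\kappa+1$, and $\langle\ell\rangle(\Phi\theta)=\pm(\langle\ell\rangle\Phi)\theta$. Diamond operators preserve integrality in integral weight~\cite[Proposition~2.7]{DS}. It remains to observe that, modulo $\fm$, the $m$-th coefficient of $T_\ell^2(\Phi\theta)$ is
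\[
c(\Phi;\ell^2m)+\mathbf 1_{\ell\nmid m}\,c(\langle\ell\rangle\Phi;m)+c(\langle\ell\rangle^2\Phi;m/\ell^2),
\]
in agreement with~\eqref{eq:hecke}.
\end{proof}

\subsection{A theorem by Waldspurger}

A \emph{type} is a coset of the squares in $(\ZZ/M)^\times$, viewed as a set of positive integers. For square-free $n$ co-prime to $M$, the root number of $f\otimes\chi_n$ is $\chi_n(-N)$ times that of $f$. It therefore depends only on the type of $n$. The next theorem does not require~\eqref{H}, so it also applies to $f'$.

\begin{theorem}[Waldspurger~\cite{W80,W81}, Friedberg--Hoffstein~\cite{FH}]\label{thm:wald}
Let $\ft$ be a type on which the root number is $+1$. Put $\nu=\bigl(\frac{-4}{\cdot}\bigr)^{\kappa+(n-1)/2}$ for $n\in\ft$. Then there is a cusp form $\varphi=\sum c(n)q^n$ of weight $\kappa+\frac12$, level $M$, and some character $\chi$, whose coefficients are algebraic integers, with the following properties.
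\begin{enumerate}[label=(\roman*)]
\item We have $T(\ell^2)\varphi=\chi(\ell)\nu(\ell)a_\ell(f)\,\varphi$ for all primes $\ell\nmid M$.
\item There is $C_f\in\CC^\times$ such that $c(n)^2=C_f\,\chi(n)\,n^{\kappa-\frac12}L(f\otimes\chi_n,\kappa)$ for all square-free $n\in\ft$.
\item Given a square-free $n\in\ft$ and a finite set $S$ of primes, there is a square-free $n'\in\ft$ such that $c(n')\ne0$ and $n'/n\in\QQ_p^{\times2}$ for all $p\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\cite[Theorem~B]{FH}, a quadratic twist of root number $+1$ can be replaced by one with non-zero central value without changing its components at finitely many given places. Thus (iii) follows from (ii), and there is a square-free $n_1\in\ft$ with $L(f\otimes\chi_{n_1},\kappa)\ne0$. Consider the theta lift of $f\otimes\chi_{n_1}$ to the metaplectic group, taken with respect to the standard additive character scaled by $n_1$. By~\cite{W80} it is cuspidal and has a non-zero $n_1$-th Fourier coefficient. It is holomorphic of weight $\kappa+\frac12$ and unramified outside $M$. A suitable vector in it yields a form that satisfies~(i) and has $c(n_1)\ne0$. The eigenspace defined by~(i) has a basis whose coefficients are algebraic integers~\cite{SS}, so we may take $\varphi$ from this basis. Now (ii) is~\cite[Corollaire~2]{W81}, applied to $n_1$ and $n$.
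\end{proof}

\subsection{Galois representations}

\begin{theorem}[Deligne~\cite{Del}, Carayol~\cite{Car}]\label{thm:galois}
Let $\TT$ be a finite $\FF$-algebra that is a quotient of the $\cO$-algebra generated by $T_\ell$ and $\langle\ell\rangle$, $\ell\nmid M'$, on cusp forms of weight $\kappa+1$ for $\Gamma_1(M')$. Suppose that the residual representations attached to the maximal ideals of $\TT$ are absolutely irreducible. Then there is a continuous representation $\rho:\Gal(\ov\QQ/\QQ)\to\GL_2(\TT)$, unramified at all primes $\ell\nmid M'$, with $\tr\rho(\Fr_\ell)=T_\ell$ and $\det\rho(\Fr_\ell)=\langle\ell\rangle$.
\end{theorem}

We will need some identities for $2\times2$ matrices in characteristic $2$. The polarized Cayley--Hamilton theorem reads
\begin{equation}\label{eq:CH}
YY'+Y'Y=\tr(Y)Y'+\tr(Y')Y+\tr(Y)\tr(Y')+\tr(YY').
\end{equation}
Let $\off(Y)\in\TT^2$ be the pair formed by the upper right and lower left entries of $Y$. This map identifies the matrices of trace zero modulo scalars with $\TT^2$. Conjugation by an invertible matrix acts on that quotient by
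\begin{equation}\label{eq:Ad}
\Ad\begin{pmatrix}a&b\\c&d\end{pmatrix}=\frac1{ad+bc}\begin{pmatrix}a^2&b^2\\c^2&d^2\end{pmatrix},
\end{equation}
which has determinant $1$ and trace $\tr^2/\det$.

\subsection{Densities}

From now on, densities of sets of integers are taken relative to $\cN$.

\begin{lemma}\label{la:density}
We have $\cN(X)\sim c_0X(\log X)^{-\beta}$ for some $c_0>0$, and $\cN^+$ has density~$\frac12$. For any finite set of primes $p\in\cP$, the conditions $p\mid n$ are independent, of density $1/(p+1)$.
\end{lemma}

\begin{proof}
By the Chebotarev Density Theorem, $\cP$ contains a proportion $1-\beta$ of all primes. The character $\bigl(\frac{-N}{\cdot}\bigr)$ has mean zero on $\cP$, because $F$ has no quadratic subfield. The claims follow from Wirsing's mean value theorems~\cite{Wir}, applied to the indicator function of $\cN$, to its twist by this character, and to its restrictions to integers co-prime to a given one.
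\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

Fix a type $\ft$ on which the twists of $f$ have root number $+1$, and let $\varphi$ be as in Theorem~\ref{thm:wald}. If the twists of $f'$ also have root number $+1$ on $\ft$, we let $\varphi'=\sum c'(n)q^n$ be the corresponding form for $f'$, of character $\chi'$. Up to and including Proposition~\ref{prop:tight}, we study a sequence
\begin{equation}\label{eq:b}
b(n)=\alpha\,c(n)+\alpha'c'(n),\qquad \alpha,\alpha'\in\cO,\quad\alpha\ne0,
\end{equation}
in one of two situations. Either $\alpha'=0$, and then all references to $f'$ and $\varphi'$ are to be omitted, or $\varphi'$ exists and $\ker\ov\rho{}'=\ker\ov\rho$. Our aim is to show that $b(n)$ is rarely divisible by a high power of $2$.

Choose a positive multiple $E$ of $4$ with $\chi^{E/2}=\chi'^{E/2}=1$. We may assume that $K$ contains the $E$-th roots of unity, and that integers congruent to $1$ modulo $M$ are $E$-th powers in $\ZZ_\ell$ for all $\ell\mid M$. Fix an element $\sigma$ of the commutator subgroup of $\Gal(\ov\QQ/\QQ)$ such that $\ov\rho(\sigma)$ has order $2^r+1$.

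A \emph{frame of size $k$} consists of $k$ disjoint pairs $\{p_i,p_i'\}$ of primes whose Frobenius in $F(\zeta_M)$ is conjugate to $\sigma$. These primes lie in $\cP$ and are congruent to $1$ modulo $M$. Given a frame, let $\Pi$ be the product of its $2k$ primes, and let $\cQ$ be the set of the $2^k$ products that contain one prime from each pair. The units modulo $M\Pi$ that are $E$-th powers modulo $M$ and squares modulo $\Pi$ form a subgroup, whose cosets we call \emph{classes}. Let $V$ be the $K$-span of the series
\begin{equation}\label{eq:translates}
\sum_m\psi(m)\,c(nm)\,q^m\qquad\text{and}\qquad\sum_m\psi(m)\,c'(nm)\,q^m,
\end{equation}
where $n\in\cQ$ and $\psi$ is a Dirichlet character modulo $M\Pi$ that is constant on classes. The first series is a cusp form of level dividing a power of $M\Pi$ and of character $\chi\chi_n\psi^2$. By~\eqref{eq:hecke}, its $T(\ell^2)$-eigenvalue for $\ell\nmid M\Pi$ is $\psi(\ell)^2\chi(\ell)\nu(\ell)a_\ell(f)$. The second series has the analogous properties.

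Let $\Lambda=V\cap\cO[[q]]$. By Lemma~\ref{la:theta}, its reduction consists of forms of weight $\kappa+1$. Let $\TT$ be the $\FF$-algebra generated by $T_\ell$ and $\langle\ell\rangle$, $\ell\nmid M\Pi$, on the Hecke module that this reduction generates.

Diamond operators that are trivial at the primes dividing $M$ act on~\eqref{eq:translates} through $\chi_n$. Among them are the involutions $\iota_1,\dots,\iota_k$, where $\iota_i$ acts by $-1$ if $p_i\mid n$ and by $+1$ if $p_i'\mid n$. Sending $\delta_i$ to $1+\iota_i$ makes $\TT$ an algebra over
\[
D=\FF[\delta_1,\dots,\delta_k]/(\delta_1^2,\dots,\delta_k^2).
\]
We write $J$ for the maximal ideal of $D$, and $D_0$ for the subring of elements with coefficients in $\FF_2$. Finally, $G$ denotes the Galois group of the maximal extension of $\QQ$ that is unramified outside $M\Pi\infty$.

The first two lemmas describe the Galois representation over $\TT$.

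\begin{lemma}\label{la:rho}
There is a representation $\rho:G\to\GL_2(\TT)$ as in Theorem~\ref{thm:galois}. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Modulo each maximal ideal of $\TT$, it is absolutely irreducible and its projective kernel has fixed field $F$. In particular, $\tr\rho(g)$ is a unit if $\tr\ov\rho(g)\ne0$.
\item We have $(\det\rho)^{E/2}=1$.
\item We have $\tr\Ad\rho=\delta\mu$. Here $\delta$ is a character with values in the group generated by the $1+\delta_i$, which agrees with $\det\rho$ on the inertia groups at primes dividing $\Pi$. The function $\mu:G\to\TT$ factors through $\Gal(F_1/\QQ)$ for a number field $F_1$ that is unramified outside $M\infty$ and independent of the frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[\ell]$ be the component of $\langle\ell\rangle$ at the primes dividing $\Pi$. Up to sign, it is a product of some of the $\iota_i$. The operator $\mu_\ell=T(\ell^2)\langle\ell\rangle^{-1}[\ell]$ preserves $\Lambda$. It acts on the two series in~\eqref{eq:translates} by $\nu(\ell)a_\ell(f)$ and $\nu(\ell)a_\ell(f')$, respectively. These pairs of eigenvalues generate an $\cO$-algebra $\TT_0\subseteq\cO\times\cO$, which by the Chebotarev Density Theorem does not depend on the frame. Lemma~\ref{la:theta} gives a homomorphism $\TT_0/\fm\TT_0\to\TT$ under which
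\begin{equation}\label{eq:square}
T_\ell^2=\langle\ell\rangle[\ell]\,\mu_\ell.
\end{equation}
The class of $\mu_\ell$ in $\TT_0/\fm\TT_0$ depends only on the Frobenius of $\ell$ in a field $F_1$ as in~(iii).

Modulo a maximal ideal of $\TT$, we have $[\ell]=1$, and $\mu_\ell$ becomes either $a_\ell(f)$ for all $\ell$ or $a_\ell(f')$ for all $\ell$. By~\eqref{eq:square} and the Brauer--Nesbitt theorem, squaring the entries of the residual representation yields a twist of $\ov\rho$ or $\ov\rho{}'$. Hence Theorem~\ref{thm:galois} applies, (i) holds, and all residue fields of $\TT$ equal $\FF$. Part~(ii) follows from the choice of $E$, and (iii) follows from~\eqref{eq:square} with $\delta(\Fr_\ell)=[\ell]$.
\end{proof}

We abbreviate $\tr\rho(g)$, $\det\rho(g)$, and $\Ad\rho(g)$ by $\tr g$, $\det g$, and $\Ad g$. For $p\mid\Pi$, we fix a decomposition group at $p$, and in it a Frobenius element $\Fr_p$ and a lift $\tau_p$ of a generator of tame inertia. The matrix $P_p=\rho(\Fr_p)/\tr\Fr_p$ has trace $1$.

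\begin{lemma}\label{la:inertia}
Let $p\in\{p_i,p_i'\}$. The image of inertia at $p$ is generated by $\rho(\tau_p)$, which is a scalar multiple of $1+\delta_iP_p$. Moreover, $\Ad\tau_p=\det\tau_p=1+\delta_i$.
\end{lemma}

\begin{proof}
For $\tau$ in the inertia group, Lemma~\ref{la:rho}(iii) gives $(\det\tau)^2=1$. Since $\mu(\tau)=\mu(1)=0$, it also gives $(\tr\tau)^2=0$. The Cayley--Hamilton theorem then shows that $\rho(\tau)^4=1$. Thus $\rho$ is tame at $p$, and $\rho(\tau_p)$ commutes with $\rho(\Fr_p)$ because $p\equiv1\pmod4$. We have $\det\tau_p=\delta(\tau_p)=1+\delta_i$ by the definition of $\iota_i$.

Applying~\eqref{eq:CH} to the commuting matrices $\rho(\tau_p)$ and $P_p$, we find that $\rho(\tau_p)=u+(\tr\tau_p)P_p$ for a scalar $u$, which must be a unit. Write this as $u(1+xP_p)$, where $x^2=0$. For $Y$ of trace zero, \eqref{eq:CH} shows that $P_pY+YP_p$ equals $Y$ up to a scalar summand. Therefore $\Ad\tau_p=1+x$. Finally, Lemma~\ref{la:rho}(iii) gives $\tr\Ad(\sigma\tau_p)=\delta(\tau_p)\tr\Ad\sigma$, and $\tr\Ad\sigma$ is a unit. Hence $x=\delta_i$.
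\end{proof}

Let $H\subseteq G$ be the closed normal subgroup generated by the commutators $[\tau_p,g]$ with $p\mid\Pi$ and $g\in G$. It acts trivially on $F$ and on all roots of unity. The next result says that the Hecke operators in a class generate a $D$-module with boundedly many generators, and that this module is controlled by the scalars in $\rho(H)$.

\begin{proposition}\label{prop:image}
There is an integer $s\ge2$, independent of the frame and of its size, with the following property. There are a $D$-subalgebra $A\subseteq\TT$ and a $D$-submodule $\fa\subseteq A$ with $s$ generators such that:
\begin{enumerate}[label=(\roman*)]
\item We have $A=\fa+\fa^2+\dots+\fa^s$.
\item If $m_0\in\cN$ is co-prime to $\Pi$, then $T_m\in T_{m_0}A$ for all $m$ in the class of $m_0$.
\item For any $i\ne i'$ there are generators $y_1,\dots,y_s$ of $\fa$ such that $\rho(H)$ contains the scalars $1+j\delta_i\delta_{i'}y_l$ for all $j\in D_0$ and $1\le l\le s$.
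\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the $D$-algebra generated by the elements $\tr\Ad g$. By Hensel's lemma, we may assume that $\rho(\sigma)$ is diagonal, and the characteristic polynomial of $\Ad\sigma$ has a root $\xi\in R$. After ordering the basis suitably in each local factor of $\TT$, we have $\Ad\sigma=\operatorname{diag}(\xi,\xi^{-1})$. Both $\xi+\xi^{-1}$ and $\xi+1$ are units. Comparing $\tr\Ad g$ with $\tr\Ad(\sigma g)$ shows that the diagonal entries of $\Ad g$ lie in $R$. The upper left entry of $\Ad(gg')$ then shows that $R$ also contains the product of the upper right entry of $\Ad g$ and the lower left entry of $\Ad g'$.

Put $P_0=\operatorname{diag}(1,0)$. For $\rho(g)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, define
\[
X(g)=\off\bigl(\rho(g)P_0\rho(g)^{-1}+P_0\bigr)=\frac{(ab,\,cd)}{\det g},\qquad\text{so that}\quad X(g^{-1})=\frac{(bd,\,ac)}{\det g}.
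\]
We have $X(gg')=X(g)+(\Ad g)X(g')$ and $X(\sigma)=0$. Hence the $\FF$-span $\fX$ of all $X(g)$ is $G$-stable. Every $G$-stable $\FF$-subspace of $\TT^2$ is an $R$-module, since $\Ad g+\Ad g^{-1}=\tr\Ad g$ and $\Ad\tau_{p_i}=1+\delta_i$. The action of $\sigma$ therefore splits $\fX$ as $\fB\oplus\fC$ with $R$-modules $\fB,\fC\subseteq\TT$. We set
\[
\fa=\fB\fC,\qquad A=R[\fa],\qquad \cE=\begin{pmatrix}A&A\fB\\A\fC&A\end{pmatrix}.
\]
Note that $\cE$ is a ring. By~\eqref{eq:Ad} and the previous paragraph, squares of elements of $\fa$ lie in $R$.

We first prove~(ii). The element $x=bc/\det g$ satisfies $x^2\in R$ and $x^2+x=abcd/(\det g)^2\in\fa$. Thus $x$ and $ad/\det g=1+x$ lie in $A$. It follows that
\begin{equation}\label{eq:inE}
\frac{\tr g}{\det g}\,\rho(g)=\frac1{\det g}\begin{pmatrix}a^2+ad&ab+bd\\ac+cd&ad+d^2\end{pmatrix}\in\cE,
\end{equation}
and that the off-diagonal part of this matrix lies in $\fX$. The elements $g$ with $\tr\ov\rho(g)\ne0$ generate $G$, because $\Gal(F/\QQ)$ is simple. Hence $\rho(G)\subseteq\TT^\times\cE^\times$, and the scalar factor defines a character $\Psi:G\to\TT^\times/A^\times$. Taking determinants gives $\Psi^2=\det\rho$ modulo $A^\times$. By Lemmas~\ref{la:rho}(ii) and~\ref{la:inertia}, we have $\Psi^E=1$, and $\Psi^2$ is unramified at the primes dividing $\Pi$. Viewed as a Dirichlet character, $\Psi$ is therefore constant on classes. Since $T_\ell\in\Psi(\ell)A$ and $\langle\ell\rangle\in\Psi(\ell)^2A$, the Hecke recursion gives $T_m\in\Psi(m)A$. As $T_{m_0}$ is a unit, (ii) follows.

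Next we bound the number of generators. Let $g$ fix $F_1$. By Lemma~\ref{la:rho}(iii), we have $\tr\bigl((\delta(g)\Ad g-1)\Ad g'\bigr)=0$ for all $g'\in G$. The matrices $\Ad g'$ span $\mathrm M_2(\TT)$ by the theorems of Burnside and Nakayama, so $\Ad g=\delta(g)$. Consequently, $X$ induces a homomorphism from the subgroup fixing $F_1$ to $\fX/J\fX$. For $p\in\{p_i,p_i'\}$, we have $\off(P_p)\in\fX$ by~\eqref{eq:inE}, and Lemma~\ref{la:inertia} gives $X(\tau_p)=\delta_i\off(P_p)\in J\fX$. The homomorphism is $G$-equivariant, and is thus unramified outside $M\infty$. Let $F_2$ be the compositum of the finitely many quadratic extensions of $F_1$ that are unramified outside $M\infty$. Then $X$ takes at most $[F_2:\QQ]$ values modulo $J\fX$. By Nakayama's lemma, $\fa$ is generated over $D$ by $s=[F_2:\QQ]^2$ elements.

The squares of these generators lie in $R$, so $A=R+\fa+\dots+\fa^s$. The eigenvectors of $\ov\rho(\sigma)$ are conjugate over $\FF_{4^r}$. Hence, if $\ov\rho(g)$ does not normalize the group generated by $\ov\rho(\sigma)$, then $\ov\rho(\sigma)$ and $\ov\rho(g\sigma g^{-1})$ have no common eigenvector, and their commutator has non-zero trace, that is, order greater than $2$. By Lemma~\ref{la:rho}(i), the images of $\sigma$ and $g\sigma g^{-1}$ then have no common eigenvector modulo any maximal ideal of $\TT$. For this $g$, the element $abcd/(\det g)^2\in\fa$ is a unit. Its square lies in $R^\times$, whence $R\subseteq\fa^2$. This proves~(i).

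Finally, let $L_i$ be the set of those $\off(Y)\in\fX$ for which $\tr Y=0$ and $1+\delta_iY\in\rho(H)$. It is a $G$-stable additive group, and hence a $D_0$-module. For $p=p_i$, Lemma~\ref{la:inertia} gives
\[
\rho([\tau_p,g])=1+\delta_i\bigl(P_p+\rho(g)P_p\rho(g)^{-1}\bigr),
\]
and so
\[
X(g)+(1+\Ad g)\off(P_p)\in L_i\qquad\text{for all }g\in G.
\]
Taking $g=\sigma$ shows that $\off(P_p)$ lies in the $\FF$-span of $L_i$. That span therefore contains every $X(g)$ and equals $\fX$. If $Y$ and $Y'$ have trace zero and off-diagonal parts $(b,c)$ and $(b',c')$, then
\[
[1+\delta_iY,\;1+\delta_{i'}Y']=1+\delta_i\delta_{i'}(YY'+Y'Y)=1+\delta_i\delta_{i'}(bc'+b'c).
\]
The elements $bc'+b'c$ with $(b,c)\in L_i$ and $(b',c')\in L_{i'}$ span $\fa$ over $\FF$. Since $D$ is local, $s$ of them generate $\fa$ over $D$. Replacing $(b,c)$ by $j(b,c)$ yields~(iii).
\end{proof}

Let $Z\subseteq A^\times$ be the group generated by all scalars in Proposition~\ref{prop:image}(iii). Its elements have square $1$. For $e\in\ZZ_{\ge1}$ and $m$ co-prime to $M\Pi$, we put
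\[
W_e(m)=\{n\in\cQ\,:\,v(b(nm))\ge e\}.
\]
We now show that a fixed proportion of these congruences fails at some greater depth. The argument uses the quantity $\|w\|=2^{-k}\dim_\FF Dw$, defined for elements $w$ of $D$-modules, which is studied in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:step}
There is $0<\eta<1$ with the following property. Let $e\ge1$ and $\epsilon>0$, and let $k$ be sufficiently large. Then for every frame of size $k$ there is $e'\ge e$ such that
\[
\sum_{m\in\mathcal M}|W_{e'}(m)|\le(1-\eta)\sum_{m\in\mathcal M}|W_e(m)|+2\epsilon\,2^k|\mathcal M|
\]
whenever $\mathcal M\subset\cN\cap\ft$ is a finite subset of a class on which $T_m$ is equidistributed in a coset of $Z$.
\end{proposition}

\begin{proof}
Let $\fc$ be the class, and fix $m_0\in\mathcal M$. For $n\in\cQ$, set
\[
\Phi_n=\sum_{m\in\fc}b(nm)\,q^m\in\Lambda.
\]
We claim that $\Phi_n\ne0$. Since $f\ne f'$, the contributions of $\varphi$ and $\varphi'$ to $\Phi_n$ have different eigenvalues for some $\mu_\ell$. It thus suffices to find $m\in\fc$ with $c(nm)\ne0$. Theorem~\ref{thm:wald}(iii) provides a square-free $m_1$ with $c(nm_1)\ne0$ that differs from $m_0$ by the square of a unit modulo $M\Pi$. Choose a prime $\ell\nmid M\Pi m_1$ that splits completely in $F$ and satisfies $m_1\ell^2\in\fc$. Then $a_\ell(f)\in\fm$, and~\eqref{eq:hecke} shows that $c(nm_1\ell^2)$ is a unit multiple of $c(nm_1)$. This proves the claim.

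The $\Phi_n$ are linearly independent, because they belong to distinct characters of the group generated by the $\iota_i$. For $W\subseteq\cQ$, let $\Lambda_W$ be the intersection of $\Lambda$ with the span of the $\Phi_n$, $n\in W$. Then
\[
U_W=\operatorname{Hom}_\cO(\Lambda_W,\FF)
\]
is a $D$-module of dimension $|W|$. Define a $D$-linear map $\pi_W:\TT\to U_W$ by letting $\pi_W(T)$ send $\Phi$ to the first coefficient of $T(\Phi\bmod\fm)$. Then $\pi_W(T_m)$ extracts the $m$-th coefficient. The forms in $\Lambda_W$ are supported on $\fc$, and $\Lambda_W/\fm\Lambda_W$ embeds into $\FF[[q]]$. So Proposition~\ref{prop:image}(ii) gives
\begin{equation}\label{eq:onto}
\pi_W(T_{m_0}A)=U_W.
\end{equation}
By Proposition~\ref{prop:image}(i), the $D$-module $U_W$ is generated by $s'=s^{s+1}$ elements.

We first count the sets $W_e(m)$ with $m\in\fc$. By Nakayama's lemma, $I=\operatorname{Hom}_\cO(\Lambda_\cQ,\cO)$ is generated by $s'$ elements over $\cO[\iota_1,\dots,\iota_k]$. Each $1-\iota_i$ acts on $\Phi_n$ by $0$ or $2$. Hence any product of $e$ of these operators annihilates the image of
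\[
I\to(\cO/2^e)^{\cQ},\qquad\lambda\mapsto(\lambda(\Phi_n))_n.
\]
That image is therefore generated over $\cO$ by $s'k^e$ elements. It contains $(b(nm))_n$ for every $m\in\fc$. Thus there are at most $|\cO/2^e|^{s'k^e}$ sets $W_e(m)$.

Next fix $W$ with $|W|\ge\epsilon2^k$. Some generator $w$ of $U_W$ has $\|w\|\ge2^{-k}|W|/s'$. By Lemma~\ref{la:free}, there is a set $B$ of $2s$ indices such that $\delta^B=\prod_{i\in B}\delta_i$ satisfies $\|\delta^Bw\|\ge4^{-s-1}\|w\|$. Split $B$ into $s$ pairs $\{i,i'\}$. Let $x_1,\dots,x_L$, where $L=s^2$, be the elements $\delta_i\delta_{i'}y_l$ that Proposition~\ref{prop:image}(iii) attaches to these pairs. For $z_0\in Z$, consider the multilinear polynomial
\[
(j_1,\dots,j_L)\longmapsto\pi_W\Bigl(T_{m_0}z_0\prod_{l=1}^L(1+j_lx_l)\Bigr).
\]
The $D$-span of its coefficients contains $\pi_W(T_{m_0}z_0\delta^B\fa^t)$ for $1\le t\le s$. By Proposition~\ref{prop:image}(i) and~\eqref{eq:onto}, it contains $\delta^BU_W$. So some coefficient $w'$ satisfies $\|w'\|\ge2^{-L}\|\delta^Bw\|$. If $z_0\in Z$ and $j_1,\dots,j_L\in D_0$ are independent and uniformly distributed, then $z_0\prod(1+j_lx_l)$ is uniformly distributed in $Z$. Lemma~\ref{la:multilinear} with $h=e+1$ now shows that
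\begin{equation}\label{eq:large}
\dim_\FF D\,\pi_W(T_{m_0}z)\ge\eta|W|,\qquad\eta=32^{-L}4^{-s-1}/s',
\end{equation}
for all $z\in Z$ outside a subset of proportion at most $L2^{-k^{e+1}}$.

For large $k$ we have $|\cO/2^e|^{s'k^e}L2^{-k^{e+1}}\le\epsilon$. Hence all but $\epsilon|\mathcal M|$ elements $m\in\mathcal M$ have the following property: the set $W=W_e(m)$ has fewer than $\epsilon2^k$ elements, or else~\eqref{eq:large} holds for this $W$ and $T_{m_0}z=T_m$.

Choose $e'\ge e$ such that $2^{e'-1}\Lambda_\cQ\subseteq\bigoplus_n\cO\Phi_n$ for each of the finitely many classes under consideration. Let $W'=W_{e'}(m)\subseteq W$. The $m$-th coefficient of every form in $\Lambda_{W'}$ is then divisible by $2$. Thus $D\,\pi_W(T_m)$ lies in the kernel of the surjection $U_W\to U_{W'}$, which has dimension $|W|-|W'|$. Whenever~\eqref{eq:large} holds, we obtain $|W'|\le(1-\eta)|W|$. Summing over $m$ completes the proof.
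\end{proof}

The point of Proposition~\ref{prop:step} is that $\eta$ does not depend on $e$. This allows us to iterate.

\begin{proposition}\label{prop:tight}
Let $d_e$ be the upper density of the set of $n\in\cN\cap\ft$ with $v(b(n))\ge e$. Then $d_e\to0$ as $e\to\infty$.
\end{proposition}

\begin{proof}
Fix $e$ and $\epsilon$, and choose $k$ as in Proposition~\ref{prop:step}. Say that an integer \emph{splits} a pair of primes if it is divisible by exactly one of them. We use the following consequence of the Chebotarev Density Theorem. Given two Frobenius conditions in a number field and $\vartheta>1$, there is a sequence of disjoint pairs of primes, satisfying the two conditions respectively, such that the members of each pair differ by a factor of at most $\vartheta$ and the sum of their reciprocals diverges. If these primes lie in $\cP$, then by Lemma~\ref{la:density} the integers that split fewer than a given number of the first $t$ pairs have density tending to $0$ as $t\to\infty$.

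First choose a finite list of disjoint pairs of primes with Frobenius $\sigma$ in $F(\zeta_M)$, with $\vartheta=(1+\epsilon)^{1/k}$. We take it so long that, outside a set of density at most $\epsilon$, every integer splits at least $k$ pairs. The first $k$ of them constitute the \emph{frame of} that integer. Only finitely many frames occur, and we take one $e'$ that serves for all of them.

For each of these frames and each $z$ in its group $Z$, pick $g_z\in H$ with $\rho(g_z)=z$. Choose a finite list of pairs $\{\ell,\ell'\}$ with Frobenius elements $\sigma g_z$ and $\sigma$ in the compositum of $F(\zeta_{M\Pi})$ and the fixed field of $\ker\rho$, with $\vartheta=(1+\epsilon)^{1/|Z|}$. Then
\[
\ell,\ell'\in\cP,\qquad\ell\equiv\ell'\pmod{M\Pi},\qquad T_\ell=zT_{\ell'}.
\]
We arrange that all primes in all lists are distinct and that, outside a further set of density at most $\epsilon$, every integer splits a pair from each list. Call the remaining elements of $\cN\cap\ft$ \emph{good}.

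To a good integer we attach the $k$ pairs of its frame and, for each $z$ in the group $Z$ of that frame, the first pair in the corresponding list that it splits. Exchanging the primes within any of these $k+|Z|$ pairs yields a good integer with the same attached pairs. This partitions the good integers into boxes $\{nm:n\in\cQ,\ m\in\mathcal M\}$. In each box, $\mathcal M$ lies in one class. The exchange attached to $z$ multiplies $T_m$ by $z$, so $T_m$ is equidistributed in a coset of $Z$. Thus Proposition~\ref{prop:step} applies to every box.

A box that meets $[1,X]$ is contained in $[1,(1+\epsilon)^2X]$. Summing over these boxes and using Lemma~\ref{la:density}, we obtain
\[
\inf_td_t\le d_{e'}\le2\epsilon+(1+\epsilon)^2\bigl((1-\eta)d_e+2\epsilon\bigr).
\]
Let $\epsilon\to0$ and then $e\to\infty$. Since $d_e$ is non-increasing, this gives $\inf d_t\le(1-\eta)\inf d_t$, and so $\inf d_t=0$.
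\end{proof}

It remains to treat the case of different kernels, in which the coefficients of $\varphi'$ show the opposite behavior.

\begin{lemma}\label{la:divisible}
Suppose that $\varphi'$ exists and that $\ker\ov\rho{}'\ne\ker\ov\rho$. Then for every $e$ we have $v(c'(n))\ge e$ for almost all $n\in\cN$.
\end{lemma}

\begin{proof}
If $\ker\ov\rho{}'$ were contained in $\ker\ov\rho$, then the image of $\ov\rho{}'$ would be non-solvable, hence simple, and the kernels would agree. So $\ker\ov\rho{}'$ maps onto the simple group $\Gal(F/\QQ)$. Therefore the set $\cP'$ of $\ell\in\cP$ with $a_\ell(f')\in\fm$ contains a positive proportion of all primes.

For $S\in\cN$ and $d\mid S$, put
\[
\Phi_{S,d}=\sum_{\gcd(m,MS)=1}c'(dm)\,q^m.
\]
We prove the following by induction on $t\ge0$: for every $\epsilon>0$ there is $S$ such that $\Phi_{S,\gcd(n,S)}\equiv0\pmod{\fm^t}$ for all $n\in\cN$ outside a set of density at most $\epsilon$. This implies the lemma, and it is trivial for $t=0$.

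Suppose that $S$ works for $t$ and $\epsilon/2$, and let $\varpi$ generate $\fm$. Consider those forms $\varpi^{-t}\Phi_{S,d}$ that are integral. For $\ell\nmid MS$, they have the same $T(\ell^2)$-eigenvalue as $\varphi'$. By Lemma~\ref{la:theta}, their reductions lie in a finite Hecke module and are annihilated by $T_\ell^2$ for $\ell\in\cP'$, $\ell\nmid S$. Choose a set $\cP''$ of such primes, with divergent sum of reciprocals, on which $T_\ell$ is constant. The $m$-th coefficients of the reductions vanish whenever two primes of $\cP''$ divide $m$ exactly once. Let $S'$ be the product of $S$ and many primes of $\cP''$. By Lemma~\ref{la:density}, all $n$ outside a set of density at most $\epsilon/2$ are divisible by two of these new primes. Hence $S'$ works for $t+1$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to consider one type $\ft$ with root number $+1$. Proposition~\ref{prop:tight} with $b=c$ shows that $c(n)\ne0$, and hence $L(f\otimes\chi_n,\kappa)\ne0$, for almost all $n\in\cN\cap\ft$. We may therefore assume that the equation
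\[
L(f\otimes\chi_n,\kappa)=C\,L(f'\otimes\chi_n,\kappa)\ne0
\]
has a solution in $\cN\cap\ft$, and we have to show that its solutions have density zero. In particular, $\varphi'$ exists. By Theorem~\ref{thm:wald}(ii), every solution satisfies
\[
c(n)^2=\frac{C\,C_f\,\chi(n)}{C_{f'}\,\chi'(n)}\,c'(n)^2.
\]
Thus $c(n)=\gamma c'(n)$, where $\gamma$ belongs to a finite set of non-zero algebraic numbers. We fix $\gamma$ and enlarge $K$ to contain it.

If $\ker\ov\rho{}'=\ker\ov\rho$, then a multiple of $c-\gamma c'$ has the form~\eqref{eq:b}, and its zeros have density zero by Proposition~\ref{prop:tight}. Otherwise, Lemma~\ref{la:divisible} shows that for every $e$ the solutions satisfy $v(c(n))\ge e$ outside a set of density zero. Proposition~\ref{prop:tight} with $b=c$ then shows that they have density zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Write $x_n(f)$ for the proposed generator. Since $n\equiv n_0\pmod4$, the characters $\chi_n$ and $\chi_{n_0}$ have the same parity, and the quotient of their Gauss sums is $\sqrt{n/n_0}$. By~\cite[Theorem~1]{Sh77}, we have $x_n(f)\in K_f$. The same theorem shows that, for every embedding $\varsigma:K_f\to\CC$, we have $L(f^\varsigma\otimes\chi_{n_0},\kappa)\ne0$ and $x_n(f)^\varsigma=x_n(f^\varsigma)$. If $x_n(f)$ does not generate $K_f$, then $x_n(f)=x_n(f^\varsigma)$ for one of the finitely many $\varsigma$ with $f^\varsigma\ne f$. By Theorem~\ref{thm:A} with $f'=f^\varsigma$, this happens only on a set of density zero.
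\end{proof}

\appendix
\section{Modules over the group algebra}\label{sec:appendix}

We keep the notation $D_0\subseteq D=\FF[\delta_1,\dots,\delta_k]/(\delta_i^2)$ and $\|w\|=2^{-k}\dim_\FF Dw$. Observe that $\|w+w'\|\le\|w\|+\|w'\|$. We identify a subset $S\subseteq\{1,\dots,k\}$ with the monomial $\delta^S$, and write $D_S$ for the subalgebra generated by the $\delta_i$ with $i\in S$. The first lemma expresses that a large cyclic module is nearly free over a suitable $D_B$.

\begin{lemma}\label{la:free}
Given $b\ge1$ and $\epsilon>0$, there is $k_0$ with the following property. Suppose that $\|w\|\ge\epsilon$ and that $B^*\subseteq\{1,\dots,k\}$ has $k_0$ elements. Then there is $B\subseteq B^*$ with $b$ elements such that
\[
\|jw\|\ge\tfrac34\|j_B\|\,\|w\|
\]
whenever $j_B\in D_B$ and $j\in D$ is congruent to $j_B$ modulo $(\delta_i:i\notin B^*)$.
\end{lemma}

\begin{proof}
We may assume that $B^*=\{1,\dots,k_0\}$. Order the monomials $S$ by the size of $\sum_{i\in S}2^i$. Let $\cK$ be the set of those that do not occur as the smallest monomial of a non-zero element annihilating $w$. Then $|\cK|=2^k\|w\|$, and $\cK$ is closed under taking subsets. Consequently,
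\[
I_i=2^{-k}\,\bigl|\{S\in\cK:S\cup\{i\}\notin\cK\}\bigr|=2^{-k}\sum_{S\in\cK}(-1)^{|S\cap\{i\}|},
\]
and $\sum_iI_i^2\le1$ by Bessel's inequality. Put $\vartheta=\epsilon/(4b\,2^b)$ and take $k_0\ge b+\vartheta^{-2}$. Then $B^*$ contains a set $B$ of $b$ indices with $I_i\le\vartheta$.

Adding the elements of $B$ one at a time, we see that at most $b\,2^b\vartheta\,2^k\le|\cK|/4$ sets $S\in\cK$ have $S\cup B\notin\cK$. Let $\mathcal T$ consist of the sets $T$ that are disjoint from $B$ and satisfy $T\cup B\in\cK$. It follows that $2^b|\mathcal T|\ge\frac34|\cK|$.

Choose a complement $U\subseteq D_B$ to the kernel of multiplication by $j_B$. It has dimension $2^b\|j_B\|$. Let $x=\sum_{T\in\mathcal T}\delta^Tx_T$ be non-zero, with $x_T\in U$. The non-zero terms $\delta^Tj_Bx_T$ involve disjoint sets of monomials. Multiplication by $j-j_B$ strictly enlarges the part of a monomial outside $B^*$. So the smallest monomial of $jx$ is a monomial of $j_Bx$, and hence lies in $\cK$. Thus $jxw\ne0$, and $\dim Djw\ge|\mathcal T|\dim U$, as required.
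\end{proof}

\begin{lemma}\label{la:affine}
Given $h\ge1$ and $\epsilon>0$, the following holds for all sufficiently large $k$. If $w,w'$ are elements of a $D$-module and $\|w\|\ge\epsilon$, then the proportion of $j\in D_0$ with $\|w'+jw\|<\|w\|/8$ is less than $2^{-k^h}$.
\end{lemma}

\begin{proof}
Choose $t$ with $(1-2^{-h})^t\le\frac13$. Put $b=t(h+1)$, and let $k_0$ be as in Lemma~\ref{la:free}. Suppose that the claim fails. By the pigeonhole principle, we can prescribe the coefficients of all monomials of degree at most $h$ so that the offending $j$ with these coefficients form a set $\mathcal S$ of relative size at least $2^{-k^h}$.

A greedy choice produces at least $c_1k^{h+1}$ subsets of $\{1,\dots,k\}$ of size $k_0$ that pairwise meet in at most $h$ elements, where $c_1>0$ depends only on $k_0$ and $h$. No monomial of degree greater than $h$ is contained in two of them. Suppose that for each such subset $B^*$, some assignment of coefficients to the monomials $S\subseteq B^*$ with $|S|>h$ does not occur in $\mathcal S$. Then the relative size of $\mathcal S$ is at most $(1-2^{-2^{k_0}})^{c_1k^{h+1}}$, which is impossible for large $k$. So for some $B^*$ all assignments occur.

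Take $B\subseteq B^*$ from Lemma~\ref{la:free}. Split it into sets $B_1,\dots,B_t$ of size $h+1$, and put $j_B=\sum_l\delta^{B_l}$. Multiplication by $\delta^{B_l}$ is a differential of rank $1$ on $D_{B_l}$, so its homology has dimension $2^{h+1}-2$. By the K\"unneth formula, the homology of $j_B$ on $D_B$ has dimension $(2^{h+1}-2)^t$. Hence
\[
\|j_B\|=\tfrac12\bigl(1-(1-2^{-h})^t\bigr)\ge\tfrac13.
\]
By the choice of $B^*$, there are $j,j'\in\mathcal S$ with $j-j'\equiv j_B$ modulo $(\delta_i:i\notin B^*)$. Lemma~\ref{la:free} gives $\|(j-j')w\|\ge\|w\|/4$. This contradicts $\|w'+jw\|+\|w'+j'w\|<\|w\|/4$.
\end{proof}

\begin{lemma}\label{la:multilinear}
Given $L,h\ge1$ and $\epsilon>0$, the following holds for all sufficiently large $k$. Let $\Omega$ be a polynomial in $L$ variables, of degree at most $1$ in each, with coefficients in a $D$-module. Suppose that one of its coefficients $w$ satisfies $\|w\|\ge\epsilon$. Then
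\[
\|\Omega(j_1,\dots,j_L)\|\ge16^{-L}\|w\|
\]
for all $(j_1,\dots,j_L)\in D_0^L$ outside a subset of proportion at most $L2^{-k^h}$.
\end{lemma}

\begin{proof}
View a polynomial as the tuple of its coefficients, so that $\|\Omega\|\ge\|w\|$. Write $\Omega=\Omega_0+j_1\Omega_1$, where $\Omega_0$ and $\Omega_1$ do not involve $j_1$. For each $j\in D_0$, the pairs $(\Omega_0,\Omega_1)$ and $(\Omega_0+j\Omega_1,\Omega_1)$ have the same annihilator. Therefore
\[
\|\Omega\|\le\|\Omega_0+j\Omega_1\|+\|\Omega_1\|.
\]
If $\|\Omega_1\|\le\|\Omega\|/2$, then $\|\Omega_0+j\Omega_1\|\ge\|\Omega\|/2$ for all $j$. Otherwise, Lemma~\ref{la:affine} gives $\|\Omega_0+j\Omega_1\|\ge\|\Omega\|/16$ outside a proportion $2^{-k^h}$ of the $j$. We substitute the $L$ variables in turn, using Lemma~\ref{la:affine} with $16^{-L}\epsilon$ in place of $\epsilon$.
\end{proof}

\end{document}
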